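# A short proof of the Kathapurkar–Montgomery theorem on spanning trees in dense digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kathapurkar and Montgomery proved that every large $n$-vertex digraph of minimum semidegree at least $(1/2+\alpha)n$ contains every $n$-vertex oriented tree of maximum degree at most $cn/\log n$, where $c=c(\alpha)>0$. We give a short proof that uses only Hall's theorem and the Azuma–Hoeffding inequality. It treats all trees in the same way, and it gives $c=(\alpha/5)^{15}$.

## 1. Introduction

Digraphs have no loops or parallel edges, but may contain both $u\to v$ and $v\to u$. The minimum semidegree $\delta^0(D)$ is the smallest in- or out-degree in $D$. Logarithms are natural.

**Theorem 1.** *Let $0<\alpha<1/2$, $c=(\alpha/5)^{15}$ and $n\ge2$. Let $D$ be an $n$-vertex digraph with $\delta^0(D)\ge(1/2+\alpha)n$. Let $T$ be an $n$-vertex oriented tree whose in- and out-degrees are at most $cn/\log n$. Then $D$ contains a copy of $T$.*

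With an unspecified $c(\alpha)>0$ and large $n$, this is the main theorem of Kathapurkar and Montgomery [7, Theorem 1.1]. The case $\alpha\ge 1/2$ is vacuous.

### Previous results

Komlós, Sárközy and Szemerédi proved the undirected statement using the regularity lemma, first for bounded-degree trees [8] and then for maximum degree $cn/\log n$ [9]. They also showed that the order $n/\log n$ is best possible. Their theorem follows from Theorem 1 by replacing each edge of the host graph with two opposite edges.

For bounded-degree trees, Csaba, Levitt, Nagy-György and Szemerédi [2] showed without regularity that minimum degree $n/2+O(\log n)$ suffices in graphs. Mycroft and Naia [11] proved the directed statement for a class of trees that includes those of bounded degree, using regularity.

The proof in [7] is regularity-free, and it is the only proof of the full directed theorem that we know of. Later refinements on counting [6] and spread embeddings [1] require much smaller maximum degrees, and they use the earlier embedding results as inputs.

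### What is new

The contribution of this paper is a simpler proof. The argument in [7] uses:

- a four-level decomposition of $T$ based on leaves and bare paths;
- several random partitions of $D$, with lemmas on the properties that the parts inherit;
- a system of guide sets and guide graphs;
- a classification of small subtrees by isomorphism type, with separate treatments of those attached once and those attached twice;
- an absorber, analysed separately for trees with many leaves and trees with many bare paths.

We replace the first four items with a greedy cutting of $T$ and one new lemma, Lemma 2. It embeds any small tree at random so that the root lies in a prescribed neighbourhood, while every other vertex is *exactly uniformly distributed* on almost all of the unused vertices. If $T$ is embedded piece by piece in this way, the density of each neighbourhood in the unused set is a martingale up to a small drift. The degree condition therefore survives until almost all of $T$ is embedded.

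We keep the absorber of [7], but analysing it piece by piece removes the case distinction. A single concentration estimate serves for the whole proof.

The polynomial value of $c$ is a by-product. In [7], $c$ must be small compared with the reciprocal of the number of isomorphism types of $K$-vertex trees, where $K$ is large in terms of $\alpha$.

### Borrowed ideas

The switching in Stages 1 and 3 below is from [7, Section 4]. Pairing in-neighbours with out-neighbours by a perfect matching, as in Step 2 of Lemma 2, is adapted from [7, Section 3.1]. Step 3 imitates M. Hall's extension of Latin rectangles [4]. Small dominating sets, as in Step 1, are also used to place high-degree vertices by Yan [12]. Joos and Schrodt [6], following Cuckler and Kahn [3], embed trees of maximum degree $e^{o(\sqrt{\log n})}$ piece by piece while keeping the unused set random-like. The way we cut the tree is standard; see [5, Proposition 6.5]. No result from these papers is assumed.

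## 2. Conventions and two standard facts

Fix $\alpha,n,D,T$ as in Theorem 1, and put $\beta=\alpha/3<1/6$. Then $c\le\beta^{15}/432$. Since $T$ has an edge, $cn/\log n\ge1$, and so $n\ge\beta^{-15}$.

A *neighbourhood* is one of the at most $2n$ sets $N^+(v)$, $N^-(v)$ with $v\in V(D)$. Each has at least $(1/2+3\beta)n$ vertices. A nonempty set $U\subseteq V(D)$ is *good* if
$$|N\cap U|\ge(1/2+\beta)|U|\qquad\text{for every neighbourhood }N.$$
An *embedding* is an injective map that preserves directed edges. In a rooted oriented tree, the words parent and descendant refer to the underlying undirected tree.

**Fact H.** *A bipartite graph with both parts of size $d$ and minimum degree at least $d/2$ has a perfect matching.*

This follows from Hall's theorem. A nonempty set of at most $d/2$ vertices in one part has at least $d/2$ neighbours, and a larger set has every vertex of the other part as a neighbour.

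**Fact A** (Azuma–Hoeffding; see [10, Section 3]). *Let $\xi_1,\dots,\xi_\ell$ be random variables adapted to a filtration $(\mathcal F_j)$. Suppose that $|\xi_j|\le a_j$ and $\mathbb E[\xi_j\mid\mathcal F_{j-1}]\ge\mu_j$ for constants $a_j>0$ and $\mu_j$. Then, for every $\lambda>0$,*
$$\mathbb P\Big(\sum_j\xi_j\le\sum_j\mu_j-\lambda\Big)\le\exp\Big(-\frac{\lambda^2}{2\sum_j a_j^2}\Big).$$

This is the usual inequality for the martingale differences $\xi_j-\mathbb E[\xi_j\mid\mathcal F_{j-1}]$. Given $\mathcal F_{j-1}$, the $j$th difference lies in an interval of length $2a_j$.

## 3. Embedding one piece fairly

**Lemma 2.** *Let $U$ be good, let $N_0$ be a neighbourhood, and let $B$ be a rooted oriented tree with $b\le\beta^2|U|/(3\log n)$ vertices. Then there is a random embedding $\varphi$ of $B$ into $D[U]$ that always maps the root into $N_0$ and satisfies*
$$\mathbb E\,|S\cap\varphi(B)|\le b\,\frac{|S\cap U|}{|U|}+2\qquad\text{for every }S\subseteq V(D).$$

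**Proof.**

*Step 1: a few candidates for the root.* Since $U$ is good, every neighbourhood contains at least $2\beta|U|$ vertices of $N_0\cap U$. Sample $\ell=\lfloor(\log n)/\beta\rfloor$ vertices of $N_0\cap U$ uniformly and independently. They all miss a given neighbourhood with probability at most
$$(1-2\beta)^\ell\le e^{2\beta}n^{-2}<\frac1{2n}.$$
Hence some set $R\subseteq N_0\cap U$ with $1\le|R|\le(\log n)/\beta$ meets every neighbourhood.

Put $W=U\setminus R$ and $m=|W|$. Since $\beta|U|\ge3b|R|$, every neighbourhood $N$ satisfies
$$|N\cap W|\ \ge\ |U|/2+3b|R|-|R|\ \ge\ m/2+2b|R|.\tag{1}$$

*Step 2: sharing $W$ among the candidates.* We find $m$ walks
$$y_i\to r_i\to x_i\qquad(i\in[m])$$
in $D$, with $r_i\in R$ and with $x_i=y_i$ allowed, such that:

- each of the lists $x_1,\dots,x_m$ and $y_1,\dots,y_m$ contains every vertex of $W$ exactly once;
- every vertex of $R$ occurs at least $2b$ times among $r_1,\dots,r_m$.

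First choose $2b$ walks through each $r\in R$ greedily, with their ends in $W$, keeping the $x_i$ distinct and the $y_i$ distinct. This is possible by (1).

Let $X$ and $Y$ be the sets of vertices of $W$ not yet used as an $x_i$ and as a $y_i$, respectively. Then $|X|=|Y|\le m$. By (1), every neighbourhood has at least $m/2$ vertices in each of $X$ and $Y$.

Form a bipartite graph on disjoint copies of $X$ and $Y$, joining $x$ to $y$ if $y\to r\to x$ for some $r\in R$. Every $x\in X$ has an in-neighbour $r\in R$, and $r$ has at least $m/2$ in-neighbours in $Y$. So $x$ has degree at least $m/2$, and by symmetry so does every $y\in Y$. Fact H gives a perfect matching, which supplies the remaining walks.

*Step 3: $m$ embeddings at once.* We construct embeddings $\varphi_1,\dots,\varphi_m$ of $B$ such that $\varphi_i$ maps the root to $r_i$, and
$$i\mapsto\varphi_i(t)\text{ is a bijection }[m]\to W\text{ for every non-root vertex }t.\tag{2}$$

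Treat the non-root vertices one at a time, parents before children. Let $t$ be the next vertex and $p$ its parent. Assume that $p\to t$; otherwise reverse the arrows below and use the $y_j$ in place of the $x_j$. Define a bipartite graph $H$ between $[m]$ and $W$ as follows.

- If $p$ is the root, join $i$ to $x_j$ whenever $r_i=r_j$. By Step 2, $H$ is a disjoint union of complete bipartite graphs $K_{d,d}$, each with $d\ge2b$.
- If $p$ is not the root, join $i$ to $w$ whenever $\varphi_i(p)\to w$. Then $i$ has degree $|N^+(\varphi_i(p))\cap W|$. By (2) for $p$, the vertex $w$ has degree $|N^-(w)\cap W|$. By (1), all degrees are at least $m/2+b$.

In both cases, every edge $iw$ of $H$ satisfies $\varphi_i(p)\to w$.

Delete from $H$ every edge $iw$ such that $\varphi_i$ already uses $w$. By (2) for the earlier vertices, this removes fewer than $b$ edges at each vertex of $H$. The remaining graph has a perfect matching by Fact H, applied to what is left of each $K_{d,d}$ in the first case and to the whole graph in the second. Let $\varphi_i(t)$ be the partner of $i$. This extends each embedding to $t$ and maintains (2).

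*Step 4: choosing one at random.* Let $\varphi=\varphi_i$, where $i\in[m]$ is uniformly random. The root goes into $R\subseteq N_0$. By (2), the image of every other vertex is uniformly distributed on $W$. Therefore
$$\mathbb E\,|S\cap\varphi(B)|\le1+b\,\frac{|S\cap W|}{|W|}\le1+b\,\frac{|S\cap W|+|R|}{|W|+|R|}\le b\,\frac{|S\cap U|}{|U|}+2,$$
where the last inequality uses $b|R|\le|U|$. ∎

## 4. Proof of Theorem 1

### Cutting the tree

Root $T$ anywhere. Let $\Delta\le2cn/\log n$ be the maximum degree of its underlying tree, and put $k=\lceil8/\beta^5\rceil$. Note that $k\le9/\beta^5\le n$.

While at least $k$ vertices remain, take a deepest vertex with at least $k$ remaining descendants, counting itself. Remove these descendants as one *piece*, rooted at that vertex. The piece has at least $k$ and at most $1+\Delta(k-1)\le k\Delta$ vertices. Any vertices left at the end form one more piece.

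List the pieces as $B_1,\dots,B_q$ in reverse order of removal. Then $B_1\cup\dots\cup B_j$ induces a subtree $T_j$ containing the root of $T$. For $j>1$, the only edge between $B_j$ and $T_{j-1}$ joins the root of $B_j$ to its parent. Moreover,
$$q\le\frac nk+1\le\frac{\beta^5n}{4},\qquad |B_j|\le k\Delta\le L:=\frac{\beta^{10}n}{24\log n}.\tag{3}$$

We will embed the pieces in order, at random. Since $\sum_j|B_j|^2\le Ln$ and $(\beta^5n/2)^2/(2Ln)=3\log n$, Fact A gives the following for any fixed interval of indices $j$.

> **(C)** Suppose that $\xi_j$ is determined by the process up to the end of the step for $B_j$, that $|\xi_j|\le|B_j|$, and that $\xi_j$ has conditional mean at least $\mu_j$ given the earlier steps. Then $\sum\xi_j\ge\sum\mu_j-\beta^5n/2$, except with probability at most $n^{-3}$.

Let $h$ be the largest index with $|T_h|\le\beta n$, and let $g$ be the largest index with $|T_g|\le n-\beta^4n$. Since $L\le\beta^4n$, we have $1\le h\le g<q$ and
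$$|T_h|\ge\beta n-L,\qquad n-|T_g|<2\beta^4n.\tag{4}$$

We construct an embedding $\varphi$ of $T_h$ in Stage 1, of $T_g$ in Stage 2, and of $T$ in Stage 3. If the parent $p$ of a vertex $t$ has been embedded, the *target* of $t$ is the neighbourhood $N^+(\varphi(p))$ when $p\to t$, and $N^-(\varphi(p))$ when $t\to p$. The target of the root of $T$ is an arbitrary fixed neighbourhood.

### Stage 1: a random greedy start

We first fix a set $I$ of vertices that may be moved later. As in any tree, at least half of the vertices of $T_h$ have degree at most $2$ in $T_h$. Discard from these the at most $2q$ vertices incident with an edge of $T$ between two pieces. Split the rest according to the bipartition of $T$, and let $I$ be the larger class.

The set $I$ is independent. Each $t\in I$ has at most two neighbours in $T$, and they lie in the same piece as $t$. By (3) and (4),
$$|I|\ge(\beta n-L)/4-q\ge\beta n/5.$$

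Now embed $B_1,\dots,B_h$ in order, one vertex at a time and parents before children. Map each vertex to a uniformly random unused vertex of its target. Any two neighbourhoods share at least $6\beta n$ vertices, and at most $\beta n$ vertices are used. So this is always possible. Moreover, whatever the earlier choices, each vertex lands in any specified neighbourhood with probability at least $5\beta$.

For $u\in V(D)$ and a neighbourhood $N$, call $t\in I$ a *$(u,N)$-switch* if the embedding of this stage maps

- $t$ into $N$,
- the out-neighbours of $t$ into $N^+(u)$, and
- the in-neighbours of $t$ into $N^-(u)$.

This asks at most three vertices, all in one piece, to land in specified neighbourhoods. Given the embedding of the earlier pieces, it therefore has probability at least $(5\beta)^3$.

Apply (C) for $1\le j\le h$, where $\xi_j$ is the number of $(u,N)$-switches in $B_j$ and $\mu_j=125\beta^3|I\cap B_j|$. For each pair $(u,N)$, except with probability at most $n^{-3}$,
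$$\text{the number of }(u,N)\text{-switches is at least }\ 25\beta^4n-\beta^5n/2\ \ge\ 2\beta^4n.\tag{5}$$

### Stage 2: almost all of the tree

Write $U_j=V(D)\setminus\varphi(T_j)$. For $j\le g$ we have $|U_j|=n-|T_j|\ge\beta^4n$.

For $j=h+1,\dots,g$ in turn, do the following. If $U_{j-1}$ is not good, stop. Otherwise embed $B_j$ into $U_{j-1}$ by Lemma 2, taking $N_0$ to be the target of the root of $B_j$. The lemma applies because $|B_j|\le L\le\beta^6n/(3\log n)$. This extends $\varphi$ to an embedding of $T_j$.

Fix a neighbourhood $N$, and put $Z_j=|N\cap U_j|/|U_j|$ for $h\le j\le g$. If the process stops, keep $Z_j$ at its last value from then on. Stage 1 uses at most $\beta n$ vertices, so $Z_h\ge1/2+2\beta$.

Let $\xi_j=\beta^4n\,(Z_j-Z_{j-1})$. If $B_j$ is embedded, then
$$\xi_j=\frac{\beta^4n}{|U_j|}\Big(|B_j|\,Z_{j-1}-|N\cap\varphi(B_j)|\Big),$$
and otherwise $\xi_j=0$. The factor $\beta^4n/|U_j|$ is deterministic and at most $1$. Hence $|\xi_j|\le|B_j|$, and by Lemma 2 the conditional mean of $\xi_j$ is at least $-2$.

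Apply (C) to $\xi_{h+1},\dots,\xi_j$ and use (3). For each $N$ and each $j$ with $h<j\le g$, except with probability at most $n^{-3}$,
$$Z_j\ \ge\ Z_h-\frac{2q+\beta^5n/2}{\beta^4n}\ \ge\ Z_h-\beta\ \ge\ \frac12+\beta.\tag{6}$$

There are at most $4n^2$ statements (5) and (6) in total, and $4n^2\cdot n^{-3}<1$. Fix an outcome in which they all hold. The set $U_h$ is good, and by (6) so is every later set $U_j$ that the process reaches. Thus the process does not stop early, and we obtain an embedding of $T_g$ for which (5) holds for every pair $(u,N)$.

### Stage 3: switching in the remaining vertices

By (4), fewer than $2\beta^4n$ vertices of $T$ remain. Add them one at a time, parents before children, as follows.

Let $z$ be the next vertex, let $N$ be its target, and let $u$ be any unused vertex of $D$. By (5), some $(u,N)$-switch $t$ has not been chosen earlier in this stage. Map $z$ to the current image of $t$, and move $t$ to $u$.

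The new map is injective, and we check that it preserves edges. Only vertices of $I$ are ever moved, $I$ is independent, and $t$ was not chosen before. So just before this step, $t$ and its neighbours still had their Stage 1 images. By the definition of a switch, moving $t$ to $u$ preserves every edge at $t$, and $z$ is mapped into $N$. The parent of $z$ is not $t$, since all neighbours of $t$ lie in $T_h$. The parent therefore stays in place, and its edge to $z$ is preserved too.

After the last step we have an embedding of $T$ into $D$. ∎

## References

1. P. Bastide, C. Legrand-Duchesne and A. Müyesser, *Random embeddings of bounded degree trees with optimal spread*, arXiv:2409.06640.
2. B. Csaba, I. Levitt, J. Nagy-György and E. Szemerédi, *Tight bounds for embedding bounded degree trees*, in Fete of Combinatorics and Computer Science, Springer, 2010, 95–137.
3. B. Cuckler and J. Kahn, *Hamiltonian cycles in Dirac graphs*, Combinatorica 29 (2009), 299–326.
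4. M. Hall, *An existence theorem for Latin squares*, Bull. Amer. Math. Soc. 51 (1945), 387–388.
5. F. Joos, J. Kim, D. Kühn and D. Osthus, *Optimal packings of bounded degree trees*, J. Eur. Math. Soc. 21 (2019), 3573–3647.
6. F. Joos and J. Schrodt, *Counting oriented trees in digraphs with large minimum semidegree*, arXiv:2305.15101.
7. A. Kathapurkar and R. Montgomery, *Spanning trees in dense directed graphs*, J. Combin. Theory Ser. B 156 (2022), 223–249; arXiv:2102.03144.
8. J. Komlós, G. N. Sárközy and E. Szemerédi, *Proof of a packing conjecture of Bollobás*, Combin. Probab. Comput. 4 (1995), 241–255.
9. J. Komlós, G. N. Sárközy and E. Szemerédi, *Spanning trees in dense graphs*, Combin. Probab. Comput. 10 (2001), 397–416.
10. C. McDiarmid, *Concentration*, in Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, 195–248.
11. R. Mycroft and T. Naia, *Trees and tree-like structures in dense digraphs*, arXiv:2012.09201.
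12. J. Yan, *Spanning trees with large maximum degrees*, arXiv:2510.17736.
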